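\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{A Short Proof of the Worst-Case Bounds\\ for Tree Layout in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}

\begin{document}
\maketitle

\begin{abstract}
  Demaine, Iacono, and Langerman determined how many block transfers are
  needed, in the worst case, to reach depth $D$ in a binary tree of $N$ nodes
  stored in blocks of size~$B$. Their answer has three ranges. We give a short
  proof that treats all three at once. The layout is defined by one inequality,
  and the lower bound follows one random path in a tree that branches at
  regular intervals. For all $B\ge1$ and $1\le D\le N$, the optimal cost is
  \[
    \Theta\left(1+\frac DB+\frac{h}{\lg(2+Bh/D)}\right),
    \quad\text{where } h=\min\{D,\lfloor\lg(2N/D)\rfloor\}.
  \]
  This recovers their theorem, and corrects it in the corner case where both
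  $B$ and $D$ are at least $N^{1-o(1)}$.
\end{abstract}

\section{Introduction}

The shape of a trie or a decision tree is dictated by its contents. When such a
tree is kept on disk, we cannot speed up searches by rebalancing it. We can only
decide which nodes to store near each other.

In the \emph{external-memory model} \cite{AV}, the disk is an array divided into
\emph{blocks} of $B$ consecutive cells. A cell can be read only while its block
is in the cache, and loading a block costs one \emph{memory transfer}.
A \emph{layout} assigns each of the $N$ nodes of a rooted tree its own cell.
The \emph{cost} of a root-to-node path is the number of transfers needed to read
its nodes in order, with the cache initially empty. We give the root depth~$1$,
so a path to depth $D$ has $D$ nodes and $1\le D\le N$. We assume $N\ge2$, and
write $\lg$ for $\log_2$.

Several objectives have been studied. Clark and Munro \cite{CM} minimize the
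largest cost of a path in a given tree. Gil and Itai \cite{GI} minimize the
expected cost under a given distribution on the leaves, and Alstrup et
al.~\cite{ABD} approximate that optimum in linear time. Demaine, Iacono, and
Langerman \cite{DIL} ask for one layout that is good at every depth~$D$. For
binary trees, they give a linear-time layout algorithm and a worst-case lower
bound, both of order
\begin{equation}\label{three}
  \begin{cases}
    \dfrac{D}{\lg(1+B)} & \text{if } D=O(\lg N),\\[3ex]
    \dfrac{\lg N}{\lg\bigl(1+\frac{B\lg N}{D}\bigr)}
       & \text{if } D=\Omega(\lg N) \text{ and } D=O(B\lg N),\\[3ex]
    \dfrac DB & \text{if } D=\Omega(B\lg N).
  \end{cases}
\end{equation}
(As usual, a bound below $1$ is read as~$1$.) Their layout has two phases, and
its analysis solves two recurrences and then a transcendental equation. Their
lower bound uses an exchange argument to make layouts convex, a recursive tree
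tuned by the same equation, and a result of Nodine, Goodrich, and Vitter
\cite{NGV} for the first range. We know of no other proof; the succinct
structure of Dillabaugh, He, and Maheshwari \cite{DHM} builds on the same layout.

\paragraph{Our results.}
We prove the theorem from scratch, using none of those steps. Put
\[
  h=\min\{D,\lfloor\lg(2N/D)\rfloor\},\qquad
  \lambda=2+\frac{Bh}{D},\qquad
  F=1+\frac DB+\frac{h}{\lg\lambda},
\]
and note that $h$ is an integer with $1\le h\le D$. We show that the optimal
worst-case cost is $\Theta(F)$. As in \cite{DIL}, the layout takes $O(N)$ time
to compute, serves all $D$ simultaneously, and needs only one block of cache,
while the lower bound holds for every cache size.

The upper bound \eqref{three} follows for all parameters. The lower bound
\eqref{three} follows wherever it is true, which includes all of the first and
third ranges and all $D\le N^{1-\varepsilon}$ for any fixed $\varepsilon>0$.
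Some proviso is unavoidable: for $B=D=N$ the tree fits in one block, whereas the
middle line of \eqref{three} is $\Theta(\lg N/\lg\lg N)$.

Several of our ingredients have precedents. From \cite{DIL} we keep the plan of
cutting pieces off the top of the tree so that a path leaving a piece early
loses much weight, and the idea of a hard tree that mixes branching with long
paths. Brodal and Fagerberg \cite{BF} also decompose tries by comparing weight
loss with depth. Alstrup et al.~\cite{ABD} use thresholds on relative weight,
set small subtrees aside, and bound the chance that a random path stays in a
block. Adding two weight functions to get the benefits of both is folklore from
biased search trees. The simplification comes from the threshold
\eqref{rule}, whose pieces can be counted level by level, and from the estimate
\eqref{useful}, which applies directly to arbitrary blocks.

\section{Upper Bound}

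We cut the tree into pieces of $O(B)$ nodes such that, in crossing a piece,
a path either descends many levels or loses most of its weight.
Neither can happen often.

\subsection{Layout Algorithm}

Let $d(x)$ be the depth of node $x$, and let $T_x$ be the subtree rooted at~$x$.
Define the \emph{weight} of $x$ to be
\[
  w(x)=|T_x|+\lfloor N/2^{d(x)}\rfloor .
\]
Because the tree is binary, a node weighs at least as much as its children
together. Hence the nodes on any one level of $T_r$ have total weight at
most~$w(r)$.

The \emph{piece} $P(r)$ consists of the nodes $x\in T_r$ satisfying
\begin{equation}\label{rule}
  \frac{w(x)}{w(r)}>\sqrt{\frac kB},\qquad\text{where } k=d(x)-d(r).
\end{equation}
Moving $x$ toward $r$ only makes this inequality easier to satisfy, so $P(r)$ is
connected and contains~$r$. On the level $k\ge1$ steps below $r$, the piece has
at most $\sqrt{B/k}$ nodes, and it has none if $k\ge B$. Thus
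\[
  |P(r)|\le1+\sum_{k=1}^{B}\sqrt{B/k}\le 1+2B .
\]

To lay out $T_r$, write $P(r)$ into consecutive cells in preorder, and then
recursively lay out the trees of $T_r-P(r)$, one after another and without gaps.
We start with $r$ equal to the root of the whole tree.

This takes $O(N)$ time. Subtree sizes are computed bottom-up, and the values
$\lfloor N/2^{d(x)}\rfloor$ top-down by halving. Each nonroot node is then tested
once for membership in its parent's piece, using the integer form
$B\,w(x)^2>k\,w(r)^2$ of~\eqref{rule}.

\subsection{Analysis}

Every node is stored before its children, so a downward path never returns to a
block that it has left. Even with one block of cache, then, its cost is the
number of blocks it meets. Each piece fills at most $2B+1$ consecutive cells,
and so meets at most three blocks.

Fix a path from the root to depth~$D$. Let $r_0,r_1,\dots,r_t$ be, in order, the
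roots of pieces on this path whose subtrees have at least $D$ nodes; $r_0$ is
the root of the tree. If the path continues beyond $P(r_t)$, it finishes inside
a contiguously stored subtree of fewer than $D$ nodes, which meets at most
$D/B+2$ blocks. So the cost is at most $3(t+1)+D/B+2$, and it remains to
bound~$t$.

We have $w(r_0)\le2N$ and $w(r_t)\ge\max\{D,N/2^D\}$, whence
\begin{equation}\label{drop}
  \frac{w(r_0)}{w(r_t)}\le\min\{2N/D,\,2^{D+1}\}\le2^{h+1}\le4^h .
\end{equation}
Call the step from $r_{i-1}$ to $r_i$ \emph{long} if it descends at least
$B/\sqrt\lambda$ levels, and \emph{short} otherwise. The path has only $D$
levels, so the number of long steps is at most
\[
  \frac{D\sqrt\lambda}{B}=\frac{2D/B+h}{\sqrt\lambda}
  \le\frac{2D}{B}+\frac{2h}{\lg\lambda},
\]
where we used $\sqrt\lambda\ge1$ and $\sqrt\lambda\ge\lg\sqrt\lambda$.
Because $r_i\notin P(r_{i-1})$, rule \eqref{rule} shows that a short step divides
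the weight by at least $\lambda^{1/4}$. No step increases the weight, so by
\eqref{drop} there are at most $8h/\lg\lambda$ short steps. Therefore
$t\le2D/B+10h/\lg\lambda$, and the cost is at most
$5+7D/B+30h/\lg\lambda\le30F$.

\subsection{Recovering the Three Ranges}\label{ranges}

All that is left is to compare formulas. Let $H=\min\{D,\lg N\}$, so that
$h\le H$, and let $F'$ be the result of replacing $h$ by $H$ in $F$, including
inside~$\lambda$. For $c\ge1$ and $z\ge0$ we have
$\lg(2+z)\le\lg(2+cz)\le c\lg(2+z)$. Taking $c=H/h$ and $z=Bh/D$ gives
\begin{equation}\label{compare}
  F\le F'\le (H/h)\,F .
\end{equation}

The quantity $F'$ has the same order as \eqref{three}. If $D=O(\lg N)$, then
$H=\Theta(D)$, and so $F'=\Theta(1+D/\lg(1+B))$. If $D=\Omega(\lg N)$, then
$H=\Theta(\lg N)$, and with $y=(B\lg N)/D$ we get
\[
  F'=\Theta\left(1+\frac{\lg N}{y}+\frac{\lg N}{\lg(2+y)}\right).
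\]
For $y=\Omega(1)$, the last term absorbs the middle one and
$\lg(2+y)=\Theta(\lg(1+y))$, which gives the second range. For $y=O(1)$, the
middle term $D/B$ dominates, which gives the third. We have proved the following.

\begin{theorem}\label{upper}
  For every $B\ge1$, every binary tree of $N$ nodes has a layout in $N$ cells,
  computable in $O(N)$ time, with the following property. For every $D$, each
  path from the root to depth $D$ costs at most $30F$ memory transfers, even
  with a one-block cache. In particular, its cost is at most a constant
  times~\eqref{three}.
\end{theorem}

\section{Lower Bound}

We build a tree in which no set of $B$ nodes can contain much of a random path.

\subsection{Construction}

Let $s=\lceil D/h\rceil$, so that $s\le2D/h$. The tree has $D$ levels. A node of
depth $i<D$ has two children if $s$ divides $i$, and one child otherwise.
Fewer than $h$ levels branch, so there are at most $2^{h-1}\le N/D$ leaves, and
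hence at most $N$ nodes. To reach exactly $N$ nodes, hang a chain of padding
nodes below one leaf. The padding will never be visited.

\subsection{Analysis}

Fix any layout. Walk from the root to depth $D$, flipping a fair coin at each
node with two children. Let $C$ be the number of distinct blocks that the walk
meets. Whatever the cache size, the walk costs at least~$C$.

Set $j=\lceil\lg\lambda\rceil$. Consider a block $\beta$, and condition on the
event that $x$ is the first node of $\beta$ on the walk. This event says nothing
about the coins at $x$ and below. The walk has at most $js$ nodes in the top
$js$ levels of~$T_x$. To reach a particular node deeper in $T_x$, at least $j$
coins must fall the right way, which has probability at most~$2^{-j}$. Since
$\beta$ has at most $B$ nodes, the conditional expected number of nodes of
$\beta$ on the walk is at most
\begin{equation}\label{useful}
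  js+B\,2^{-j}\le\frac{2jD}{h}+\frac B\lambda\le(2j+1)\frac Dh .
\end{equation}
This holds for every possible~$x$. The walk has $D$ nodes in all, so summing over
blocks yields
\[
  D\le\sum_\beta\Pr[\text{the walk meets }\beta]\cdot(2j+1)\frac Dh
   =\mathrm{E}[C]\cdot(2j+1)\frac Dh .
\]
Hence some path has $C\ge h/(2j+1)\ge h/(5\lg\lambda)$. Every path also has
$C\ge1$ and $C\ge D/B$. Adding the three bounds gives $F\le7C$.

By Section~\ref{ranges}, $F$ has the order of \eqref{three} whenever
$h=\Omega(H)$, and in particular whenever $\lg(2N/D)=\Omega(\lg N)$. This covers
the first range, and the second range if $D$ or $B$ is at most
$N^{1-\varepsilon}$. The third range needs only $F\ge D/B$.

\begin{theorem}\label{lower}
  For all $1\le D\le N$, there is a binary tree of $N$ nodes such that, for
  every block size $B$, every cache size, and every layout, some path from the
  root to depth $D$ costs at least $F/7$ memory transfers. This is at least a
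  constant times \eqref{three} throughout the first and third ranges, and in the
  second range whenever $\min\{B,D\}\le N^{1-\varepsilon}$ for a fixed
  $\varepsilon>0$.
\end{theorem}

No valid case of the lower bound \eqref{three} is missing here. Wherever
\eqref{three} is not $O(F)$, the layout of Theorem~\ref{upper} beats it on every
tree.

\section{Alternate Models}

The upper bound uses the degree of the tree only through the second term of the
weight. For trees of arbitrary degree, take $w(x)=|T_x|$ instead. Then
\eqref{drop} holds with $h=\lfloor\lg(2N/D)\rfloor$, and the same argument
bounds the cost by $30F$ for this value of~$h$.

One can also allow a node to be stored in many blocks, as in \cite{NGV}. Demaine,
Iacono, and Langerman \cite{DIL} observe that a separate copy for each
destination achieves cost $O(D/B)$, and they ask about the trade-off with space.
Any such gain depends on knowing the route in advance. Suppose that the
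traversal learns which child to take only when it reads the current node, and
charge each node of our random walk to the transfer that supplied it. A transfer
made while the traversal waits to read $x$ is charged only for $x$ and later
nodes, and its block is chosen independently of the coins at $x$ and below. Its
expected charge is therefore bounded by \eqref{useful}, and summing over
transfers gives Theorem~\ref{lower} again, however much space is used. Our proof
does not address the trade-off when the destination is known.

\begin{thebibliography}{DHM12}

\bibitem[ABD+02]{ABD}
S.~Alstrup, M.~A. Bender, E.~D. Demaine, M.~Farach-Colton, T.~Rauhe, and
M.~Thorup. Efficient tree layout in a multilevel memory hierarchy.
arXiv:cs/0211010, 2002.

\bibitem[AV88]{AV}
A.~Aggarwal and J.~S. Vitter. The input/output complexity of sorting and related
problems. \emph{Communications of the ACM}, 31(9):1116--1127, 1988.

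\bibitem[BF06]{BF}
G.~S. Brodal and R.~Fagerberg. Cache-oblivious string dictionaries.
In \emph{Proc.\ 17th ACM-SIAM Symposium on Discrete Algorithms}, 2006.

\bibitem[CM96]{CM}
D.~R. Clark and J.~I. Munro. Efficient suffix trees on secondary storage.
In \emph{Proc.\ 7th ACM-SIAM Symposium on Discrete Algorithms}, 1996.

\bibitem[DHM12]{DHM}
C.~Dillabaugh, M.~He, and A.~Maheshwari. Succinct and I/O efficient data
structures for traversal in trees. \emph{Algorithmica}, 63(1--2):201--223, 2012.

\bibitem[DIL15]{DIL}
E.~D. Demaine, J.~Iacono, and S.~Langerman. Worst-case optimal tree layout in
external memory. \emph{Algorithmica}, 72(2):369--378, 2015.
arXiv:cs/0410048.

\bibitem[GI99]{GI}
J.~Gil and A.~Itai. How to pack trees. \emph{Journal of Algorithms},
32(2):108--132, 1999.

\bibitem[NGV96]{NGV}
M.~H. Nodine, M.~T. Goodrich, and J.~S. Vitter. Blocking for external graph
searching. \emph{Algorithmica}, 16(2):181--214, 1996.

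\end{thebibliography}
\end{document}
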